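\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZZnz}{\mathbb{Z}_{\neq 0}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
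\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Integral Points on a Blow-up of $\PP^3$]{An Elementary Count of Integral Points\\ on the Blow-up of $\PP^3$ along a Conic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Wilsch's two asymptotic formulas for integral points of bounded height on the blow-up of $\PP^3$ along a conic. Both follow, with error term $O(B)$, from a single count of lattice points in the dilates of a fixed region in $\RR^3$.
\end{abstract}

\maketitle

\section{Introduction}

According to Manin's conjecture~\cite{FMT,BM}, a Fano variety of Picard number $b$ with dense rational points should have about $cB(\log B)^{b-1}$ points of anticanonical height at most $B$, once an exceptional set has been removed. Peyre~\cite{Peyre} predicted the value of $c$ in terms of the effective cone and an adelic volume.

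For integral points on the complement of a divisor, the corresponding volumes were constructed by Chambert-Loir and Tschinkel~\cite{CLT10}. Asymptotic formulas have been obtained by the circle method~\cite{Birch} and, in the presence of a group action, by harmonic analysis~\cite{DRS,CLT12}. Wilsch~\cite{Wilsch} brought universal torsors to this problem, treating two open subvarieties of a Fano threefold. Greven~\cite{Greven} followed his method on threefolds of the same kind, and torsors have since been used to count integral points on singular del Pezzo surfaces~\cite{DW24,BDOW} and on spherical threefolds~\cite{DW25}.

The proof in~\cite{Wilsch} starts from the Cox ring and an integral model of a universal torsor. It then handles the two subvarieties separately, each time replacing four sums by integrals and subsequently simplifying the region of integration. These steps draw on results of Derenthal~\cite{Derenthal} and Derenthal--Frei~\cite{DF}.

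\bigskip

We reprove Wilsch's theorem by one elementary argument that covers both cases and needs none of these tools. In affine coordinates, the height is an almost homogeneous function divided by a greatest common divisor. After a M\"obius inversion, it only remains to count points of residue classes in the dilates of a fixed region, and the crudest estimate for this number suffices.

The ingredients have well-known precedents. For the relation between heights on blow-ups and greatest common divisors, see Silverman~\cite{Silverman}. M\"obius inversion is combined with homogeneously expanding regions in Schanuel's work~\cite{Schanuel}, and our lattice point estimate is a simple case of the principle of Lipschitz~\cite{Davenport}, which we prove directly. Remark~\ref{rmk:comparison} describes what is shared with~\cite{Wilsch}, from which we use the definitions but none of the results.

\smallskip

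Let $Q=a^2+bc$, and denote by $\pi\colon\mX\to\PP^3_\ZZ=\Proj\ZZ[a,b,c,d]$ the blow-up of the conic $V(Q,d)$. Let $X$ be its generic fiber, $E\subset X$ the exceptional divisor, and $L$ the pull-back of the class of a plane. With $\ell_1=b$ and $\ell_2=a$, set
\[
  D_i=\pi^{-1}(V(\ell_i))\subset X,\qquad
  \mU_i=\mX-\overline{D_i},\qquad
  V_i=X-\pi^{-1}(V(\ell_i d)).
\]
The log-anticanonical class $-K_X-D_i$ is $3L-E$. The cubic forms
\begin{equation}\label{eq:cubics}
  a^2d,\quad b^2d,\quad c^2d,\quad d^3,\quad aQ,\quad bQ,\quad cQ
\end{equation}
generate the ideal of the conic on each standard chart, so they define a morphism $X\to\PP^6$ under which the hyperplane class pulls back to $3L-E$. Let $H$ be the pull-back of the standard height on $\PP^6(\QQ)$, the maximum norm of primitive integral coordinates. This is the height of~\cite{Wilsch}: in the Cox coordinates used there, $d=xz$ and $Q=yz$, and the forms~\eqref{eq:cubics} are $z$ times the seven monomials defining that height. The counting function is
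\[
  N_i(B)=\#\{P\in\mU_i(\ZZ)\cap V_i(\QQ)\mid H(P)\le B\}.
\]

Section~\ref{sec:chart} identifies the integral points with triples of integers. In Section~\ref{sec:constants}, we express the height in these coordinates, recall the measures $\tau_{(X,D_i),p}$ and $\tau_{D_i,\infty}$ and the constant $\alpha_i$, and evaluate them. The count takes place in Section~\ref{sec:count} and gives the following result. It is the main theorem of~\cite{Wilsch}, except that the error term for $N_2$ is $O(B(\log\log B)^2)$ there.

\begin{theorem}\label{thm:main}
  Let $i\in\{1,2\}$. With $\lambda_p=1-1/p$ and $c_\RR=2$, put
  \[
    \tau_{i,\fin}=\prod_p\lambda_p\,\tau_{(X,D_i),p}(\mU_i(\ZZ_p))
    \qquad\text{and}\qquad
    \tau_{i,\infty}=c_\RR\,\tau_{D_i,\infty}(D_i(\RR)).
  \]
  Then
  \[
    N_i(B)=\alpha_i\tau_{i,\fin}\tau_{i,\infty}B\log B+O(B)
  \]
  for $B\ge1$. That is,
  \begin{align*}
    N_1(B)&=\frac{20}{3\zeta(2)}B\log B+O(B),\\
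    N_2(B)&=\frac{20}{3}\prod_p\left(1-\frac{2}{p^2}+\frac{1}{p^3}\right)B\log B+O(B).
  \end{align*}
\end{theorem}

\section{An Affine Chart}\label{sec:chart}

From now on, we fix $i$ and drop it from $\ell_i$, $D_i$, $\mU_i$, and $V_i$. All implied constants are absolute.

We use coordinates $(u,v,t)$ on $\PP^3_\ZZ-V(\ell)=\bA^3_\ZZ$ as in the table below. In them, $Q$ becomes a polynomial $f(u,v)$ with quadratic part $q(u,v)$. We write $\rho(n)$ for the number of zeros of $f$ in $(\ZZ/n\ZZ)^2$.
\begin{center}
\begin{tabular}{ccccc}\toprule
  $i$ & $(a:b:c:d)$ & $f$ & $q$ & $\rho(n)$\\ \midrule
  $1$ & $(u:1:v:t)$ & $u^2+v$ & $u^2$ & $n$\\
  $2$ & $(1:u:v:t)$ & $uv+1$ & $uv$ & $\varphi(n)$\\ \bottomrule
\end{tabular}
\end{center}
The last column is obtained by solving for $v$. In both cases,
\begin{equation}\label{eq:rho}
  \rho(n)\le n\qquad\text{and}\qquad
  \frac{\varphi(n)\rho(n)}{n^3}=\frac1n\left(\frac{\varphi(n)}{n}\right)^{i}.
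\end{equation}
Since $\pi$ is an isomorphism where $d\ne0$, it identifies $V$ with $\{t\ne0\}\subset\bA^3_\QQ$.

\begin{lemma}\label{lem:integral}
  Let $R$ be $\ZZ$ or $\ZZ_p$. A point of $V$ over the fraction field of $R$ belongs to $\mU(R)$ if and only if $(u,v,t)\in R^3$.
\end{lemma}
\begin{proof}
  The conic is smooth over $\ZZ$, because $\partial Q/\partial b=c$ and $\partial Q/\partial c=b$ have no common zero on it. Hence each fiber $\mX_{\FF_p}$ is a blow-up of $\PP^3_{\FF_p}$. It is therefore irreducible and not contained in the divisor $\pi^{-1}(V(\ell))$ of $\mX$. This divisor thus has no vertical component and equals $\overline D$. So $\mU=\pi^{-1}(\bA^3_\ZZ)$ is proper over $\bA^3_\ZZ$, and the valuative criterion gives the claim.
\end{proof}

\section{Heights, Tamagawa Measures, and the Predicted Constant}\label{sec:constants}

\subsection{The height function}
For $(u,v,t)\in\RR^3$, write $r=\max\{\abs u,\abs v\}$ and
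\begin{align*}
  F(u,v,t)&=\max\{\abs t^3,\ r^2\abs t,\ r\abs{f(u,v)}\},\\
  h(u,v,t)&=\max\{\abs t^3,\ r^2\abs t,\ r\abs{q(u,v)}\}.
\end{align*}
The function $h$ is homogeneous of degree $3$. It depends only on $\abs u$, $\abs v$, and $\abs t$, and is non-decreasing in each of them.

\begin{lemma}\label{lem:height}
  On $\ZZ^2\times\ZZnz$, we have
  \[
    H=\frac{F}{\gcd(t,f)}
    \qquad\text{and}\qquad
    \abs{F-h}\le\frac{\min\{F,h\}}{\abs t}.
  \]
\end{lemma}
\begin{proof}
  Each value of a form in~\eqref{eq:cubics} is a multiple of $t$ or of $f$, and both $t=\ell^2d$ and $f=\ell Q$ occur. So the greatest common divisor of these values is $\gcd(t,f)$. The largest of their absolute values is $F$: this is clear for $r\ge1$, and for $r=0$ both numbers are $\abs t^3$. Finally, $f-q$ is $v$ or $1$ and $r$ is an integer, so $\abs{F-h}\le r\abs{f-q}\le r^2$, while $F$ and $h$ are both at least $r^2\abs t$.
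\end{proof}

\subsection{Tamagawa measures}
We recall the measures of~\cite[2.1.10, 2.1.12]{CLT10} for the metrics chosen in~\cite[Section~3]{Wilsch}. For a place $w$ of $\QQ$, let $M_w$ be the maximum of the $w$-adic absolute values of the forms~\eqref{eq:cubics}. On the chart $d=1$, the metrics on $\omega_X$ and $\cO_X(D)$ are given by
\[
  \norm{\diff a\wedge\diff b\wedge\diff c}_w=m_wM_w
  \qquad\text{and}\qquad
  \norm{1_D}_w=\abs\ell_w/m_w,
\]
where $m_w=\max\{\abs a_w,\abs b_w,\abs c_w,1\}$. By definition,
\begin{equation}\label{eq:measure}
  \diff\tau_{(X,D),w}
  =\frac{\diff a\diff b\diff c}{\norm{1_D}_w\norm{\diff a\wedge\diff b\wedge\diff c}_w}
  =\frac{\diff a\diff b\diff c}{\abs\ell_wM_w},
\end{equation}
where $\ZZ_p$ has volume $1$ and $\RR$ carries the Lebesgue measure. The residue measure $\tau_{D,\infty}$ is obtained for $w=\infty$ by deleting the factor $\diff\ell/\abs\ell$ and setting $\ell=0$. As $Q$ restricts to $q$ on $\ell=0$, this gives
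\begin{equation}\label{eq:residue}
  \tau_{D,\infty}(D(\RR))=\int_{\RR^2}\frac{\diff u\diff v}{h(u,v,1)}.
\end{equation}
Here and below, we ignore proper closed subvarieties, which have measure zero.

\begin{lemma}\label{lem:finite}
  We have
  \[
    \tau_{i,\fin}=\prod_p\left(1-\frac1p+\frac1p\left(1-\frac1p\right)^{i}\right).
  \]
  This is $1/\zeta(2)$ for $i=1$ and $\prod_p(1-2/p^2+1/p^3)$ for $i=2$.
\end{lemma}
\begin{proof}
  Up to order, the coordinates of the chart $d=1$ are $u/t$, $v/t$, and $1/t$. The Jacobian of this substitution has absolute value $\abs t_p^{-4}$, and $\abs\ell_pM_p$ is homogeneous of degree $4$. Hence~\eqref{eq:measure} becomes $\diff u\diff v\diff t/M_p$ on the chart $\ell=1$. By Lemma~\ref{lem:integral}, we have to integrate over $\ZZ_p^3$, where $M_p=\max\{\abs t_p,\abs f_p\}$. There, $1/M_p$ is the largest power of $p$ dividing $t$ and $f$, which is the sum of $\varphi(p^j)$ over all $j\ge0$ such that $p^j$ divides $t$ and $f$. For given $j$, this condition defines a set of volume $\rho(p^j)/p^{3j}$. So~\eqref{eq:rho} yields
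  \[
    \tau_{(X,D),p}(\mU(\ZZ_p))
    =\sum_{j\ge0}\frac{\varphi(p^j)\rho(p^j)}{p^{3j}}
    =1+\frac1p\left(1-\frac1p\right)^{i-1},
  \]
  and it remains to multiply by $\lambda_p$.
\end{proof}

\begin{lemma}\label{lem:real}
  The region $\{h\le1\}\subset\RR^3$ has volume $\sigma=40/3$, and $\tau_{i,\infty}=3\sigma$.
\end{lemma}
\begin{proof}
  Integration over $t$ gives
  \[
    \sigma=\int_{r\abs q\le1}2\min\{1,r^{-2}\}\diff u\diff v.
  \]
  The square $r\le1$ contributes $8$. For $i=1$, the rest of the domain consists of the two arms $r=\abs v>1$, $\abs u\le r^{-1/2}$, which contribute $8\int_1^\infty r^{-5/2}\diff r=16/3$. For $i=2$, it consists of the four arms $r>1$, $\min\{\abs u,\abs v\}\le r^{-2}$, which contribute $16\int_1^\infty r^{-4}\diff r=16/3$. Thus $\sigma=40/3$.

  If we first replace $(u,v)$ by $(tu,tv)$, we find instead
  \[
    \sigma=\int_{\abs t^3h(u,v,1)\le1}t^2\diff t\diff u\diff v
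    =\frac23\int_{\RR^2}\frac{\diff u\diff v}{h(u,v,1)},
  \]
  which is $\tau_{i,\infty}/3$ by~\eqref{eq:residue}.
\end{proof}

\subsection{The constant \texorpdfstring{$\alpha$}{alpha}}
This constant is defined as
\[
  \alpha_i=\frac{1}{(\rk\Pic X-1)!}\int_{\overline{\Eff}(X)^\vee}e^{-\langle3L-E,\,y\rangle}\diff y,
\]
where $\Pic(X)^\vee$ has covolume $1$. The classes $L-E$ and $E$ form a basis of $\Pic X$ and are effective, the first being that of the strict transform of $V(d)$. They generate the effective cone: a surface of degree $k$ in $\PP^3$ has multiplicity $m\le k$ along the conic, and its strict transform has class $k(L-E)+(k-m)E$. Since $3L-E=3(L-E)+2E$, we get $\alpha_i=\frac13\cdot\frac12$. With Lemma~\ref{lem:real}, it follows that
\begin{equation}\label{eq:prediction}
  \alpha_i\tau_{i,\infty}=\frac\sigma2=\frac{20}{3}.
\end{equation}

\section{Integral Points on \texorpdfstring{$X-D_i$}{X - D\_i}}\label{sec:count}

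By Lemmas~\ref{lem:integral} and~\ref{lem:height},
\begin{equation}\label{eq:problem}
  N_i(B)=\#\{(u,v,t)\in\ZZ^2\times\ZZnz\mid F(u,v,t)\le B\gcd(t,f(u,v))\}.
\end{equation}
We begin by counting points in the dilates of $\{h\le1\}$.

\begin{lemma}\label{lem:lattice}
  For all $\xi,\eta\in\RR$ and $T>0$, we have
  \[
    \#\{(u,v,t)\in(\xi+\ZZ)\times(\eta+\ZZ)\times\ZZnz\mid h(u,v,t)\le T\}
    =\sigma T+O(T^{5/6}).
  \]
\end{lemma}
\begin{proof}
  If $T<1$, the set is empty and $T\le T^{5/6}$. So let $T\ge1$. For real $t>0$, let $A(t)$ be the area of the slice $S_t=\{(u,v)\in\RR^2\mid h(u,v,t)\le T\}$. This slice is empty for $t>T^{1/3}$, and it lies in the square $r\le R_t$, where $R_t=(T/t)^{1/2}$.

  Let $1\le t\le T^{1/3}$, so that $R_t\ge1$. For fixed $u$, the section of $S_t$ is an interval, whose length $\psi(u)\le2R_t$ is a non-increasing function of $\abs u$. Hence the number of points of $(\xi+\ZZ)\times(\eta+\ZZ)$ in $S_t$ is
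  \[
    \sum_{u\in\xi+\ZZ,\ \abs u\le R_t}(\psi(u)+O(1))=A(t)+O(R_t).
  \]
  Summing over the integers $1\le t\le T^{1/3}$ and using the symmetry in $t$, we see that the number in question is $2\sum_{t\ge1}A(t)+O(T^{2/3})$.

  Every point of $S_t$ satisfies $\min\{\abs u,\abs v\}^3\le r\abs q\le T$, so $A(t)\le8T^{1/3}R_t$. As $A$ is non-increasing,
  \[
    0\le\int_0^\infty A(t)\diff t-\sum_{t\ge1}A(t)\le\int_0^1A(t)\diff t\le16\,T^{5/6}.
  \]
  Finally, $2\int_0^\infty A(t)\diff t$ is the volume of $\{h\le T\}$, which is $\sigma T$ by homogeneity.
\end{proof}

For an integer $n\ge1$ and a real number $Y>0$, let
\[
  \Lambda_n=\{(u,v,t)\in\ZZ^2\times\ZZnz\mid n\text{ divides $t$ and $f(u,v)$}\},
\]
and let $K(n,Y)$ be the number of points of $\Lambda_n$ with $F\le Y$.

\begin{lemma}\label{lem:classes}
  With $T=Y/n^3$, we have
  \[
    K(n,Y)=\sigma\rho(n)T+O(T+nT^{5/6}).
  \]
\end{lemma}
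\begin{proof}
  Put $\kappa=1+1/n$. On $\Lambda_n$, we have $\abs t\ge n$, so Lemma~\ref{lem:height} gives $F\le\kappa h$ and $h\le\kappa F$. Thus $K(n,Y)$ lies between the numbers of points of $\Lambda_n$ with $h\le\kappa^{-1}Y$ and with $h\le\kappa Y$. Now $\frac1n\Lambda_n$ is the disjoint union of $\rho(n)$ sets of the form $(\xi+\ZZ)\times(\eta+\ZZ)\times\ZZnz$. By homogeneity and Lemma~\ref{lem:lattice}, the two numbers are
  \[
    \rho(n)\left(\sigma\kappa^{\mp1}T+O(T^{5/6})\right).
  \]
  The claim follows since $\kappa^{\mp1}=1+O(1/n)$ and $\rho(n)\le n$.
\end{proof}

\begin{lemma}\label{lem:sum}
  For $B\ge1$, we have
  \[
    N_i(B)=\sigma B\sum_{n\le\sqrt B}\frac1n\left(\frac{\varphi(n)}{n}\right)^{i}+O(B).
  \]
\end{lemma}
\begin{proof}
  We sort the points in~\eqref{eq:problem} by $z=\gcd(t,f)$ and detect the coprimality of $t/z$ and $f/z$ with the M\"obius function:
  \[
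    N_i(B)=\sum_{z\ge1}\sum_{k\ge1}\mu(k)\,K(kz,Bz).
  \]
  A point counted by $K(kz,Bz)$ satisfies $(kz)^3\le\abs t^3\le Bz\le Bkz$, so we may restrict the sum to $kz\le\sqrt B$. We then apply Lemma~\ref{lem:classes} with $n=kz$ and $T=B/(k^3z^2)$. The error terms add up to
  \[
    \ll\sum_{k\ge1}\sum_{z\le\sqrt B}\left(\frac{B}{k^3z^2}+\frac{B^{5/6}}{k^{3/2}z^{2/3}}\right)\ll B,
  \]
  and the main terms to
  \[
    \sigma B\sum_{n\le\sqrt B}\frac{\rho(n)}{n^3}\sum_{kz=n}\mu(k)z
    =\sigma B\sum_{n\le\sqrt B}\frac{\varphi(n)\rho(n)}{n^3}.
  \]
  Now use~\eqref{eq:rho}.
\end{proof}

\begin{proposition}\label{prop:final}
  For $B\ge1$, we have
  \[
    N_i(B)=\frac\sigma2\,\tau_{i,\fin}\,B\log B+O(B).
  \]
\end{proposition}
\begin{proof}
  We evaluate the sum in Lemma~\ref{lem:sum} by the usual convolution argument. Write $(\varphi(n)/n)^i=\sum_{e\mid n}g(e)$, where $g$ is multiplicative, supported on squarefree integers, and $g(p)=(1-1/p)^i-1$. Since $\abs{g(p)}\le2/p$,
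  \[
    \sum_{e\ge1}\frac{\abs{g(e)}\log(2e)}{e}
    \ll\sum_{e\ge1}\frac{\abs{g(e)}}{e^{1/2}}
    \le\prod_p\left(1+\frac{2}{p^{3/2}}\right)<\infty.
  \]
  For all $Z\ge1$ and $e\ge1$, we have $\sum_{m\le Z/e}1/m=\log Z+O(\log(2e))$. This includes the case $e>Z$, in which the sum is empty and $\log Z<\log e$. Hence
  \[
    \sum_{n\le Z}\frac1n\left(\frac{\varphi(n)}{n}\right)^{i}
    =\sum_{e\ge1}\frac{g(e)}{e}\sum_{m\le Z/e}\frac1m
    =\prod_p\left(1+\frac{g(p)}{p}\right)\log Z+O(1).
  \]
  The product is $\tau_{i,\fin}$ by Lemma~\ref{lem:finite}, and we take $Z=\sqrt B$.
\end{proof}

Together with~\eqref{eq:prediction} and Lemma~\ref{lem:finite}, the proposition proves Theorem~\ref{thm:main}.

\begin{remark}\label{rmk:comparison}
  Up to sign, $t/z$, $f/z$, and $z$ are the torsor coordinates $x$, $y$, and $z$ of~\cite{Wilsch}, where the coprimality of $x$ and $y$ is also removed by M\"obius inversion. The region $\{h\le1\}$ appears there as well, after a change of variables in the final integral. The simplification comes from using its homogeneity before counting. Three variables are then summed at once in Lemma~\ref{lem:lattice}, and the passage from $f$ to $q$ merely changes the height bound by a factor of at most $1+1/n$. The arithmetic of the two cases enters only through $\rho(n)$.
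\end{remark}

\end{document}
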